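\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{problem}{Open Problem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\gm}{g_{\max}}
\DeclareMathOperator{\cl}{cl}

\title{Perpetual Scheduling on Matroids:\\ Heights Below 2 in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In bamboo garden trimming on a matroid, $n$ elements grow at rates given by a point $g$ of the matroid polytope, and one independent set is cut down every day. Mendoza-Cadena, Merino, Nielsen, and Schewior gave an existential height bound of $2$ and asked whether it can be attained in polynomial time. Arndt, Moseley, and Pruhs attained $2+\varepsilon$.

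We answer the question affirmatively and improve the bound itself. Given an independence oracle, we compute in deterministic polynomial time a schedule of period $O(n)$ and height less than $2$, in which no element $e$ exceeds height $\max\{2g(e),1.92\}$. If heights are measured after each cut, as in both earlier analyses, they stay below $1.9$ on every instance. We also compute a schedule of height $1+O(\gm^{1/3})$, where $\gm$ is the largest growth rate. The implied constant is absolute, and the limit $1$ is optimal. For pinwheel scheduling on matroids, it follows that density $5-2\sqrt5>0.527$ guarantees schedulability, and that the density threshold tends to $1$ as the smallest period grows.
\end{abstract}

\section{Introduction}

A recurring task, such as the inspection of a machine, must never be left unattended for too long. When several tasks can be served on the same day, the compatible sets of tasks often form a matroid. Mendoza-Cadena, Merino, Nielsen, and Schewior~\cite{MMNS} studied this situation through two problems, both of which we revisit.

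In \emph{combinatorial bamboo garden trimming} (CBGT) on a matroid $M=(E,\I)$, each of the $n$ elements of $E$ is a bamboo of initial height $0$. Every day, bamboo $e$ grows by $g(e)$, after which the bamboos of one independent set are cut to height $0$. The vector $g$ lies in the matroid polytope, and we write $\gm$ for its largest entry. The \emph{height} $h(\pi)$ of a schedule $\pi$ is the largest height ever reached. We write $\bar h(\pi)$ for the largest height seen just \emph{after} a day's cut, so that $\bar h(\pi)\le h(\pi)\le\bar h(\pi)+\gm$. In \emph{combinatorial pinwheel scheduling} (CPS), each element instead has a period $a(e)\in\N$ and must be served in every $a(e)$ consecutive days.

The main theorem of~\cite{MMNS} states that every matroid instance of CBGT has a schedule of height less than $2$. Its proof takes pseudo-polynomial time, and the first open problem of that paper asks for a polynomial-time implementation. Arndt, Moseley, and Pruhs~\cite{AMP} subsequently obtained $2+\varepsilon$ in polynomial time for every fixed $\varepsilon>0$. Both arguments bound $\bar h$; we discuss this point in Section~\ref{sec:conventions}. Our results improve on them under either measure.

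\subsection{Our Contribution}

Let $h^\pi(e)$ be the largest height that $e$ reaches under $\pi$. We first resolve the open problem, with a stronger guarantee.

\begin{thm}\label{thm:main}
For every CBGT instance on a matroid, one can compute in polynomial time a valid schedule $\pi$ of period at most $800n$ such that
\[
h(\pi)<2,\qquad \bar h(\pi)<1.9,\qquad\text{and}\qquad h^\pi(e)\le\max\{2g(e),\,1.92\}\quad\text{for all }e\in E.
\]
\end{thm}

The term $2g(e)$ is unavoidable. In a rank-one matroid with two elements of rates $q$ and $1-q$, the first element reaches height at least $2q$ whenever the second is cut. Thus, for $0.96\le\gm<1$, the worst-case optimal height is exactly $2\gm$. For slow bamboos, we show that the factor $2$ disappears altogether.

\begin{thm}\label{thm:slow}
For every CBGT instance on a matroid, one can compute in polynomial time a valid schedule $\pi$ of polynomially bounded period with $h(\pi)\le 1+27\,\gm^{1/3}$.
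\end{thm}

No schedule has height below $1$ if $g$ satisfies a nontrivial rank inequality with equality, so the leading constant is best possible.

The proof of Theorem~\ref{thm:main} separates the matroid from the timing. A theorem of van den Heuvel and Thomass\'e~\cite{HT} assigns to the elements arcs of prescribed lengths on a circle, so that the arcs through any point form an independent set. Every sequence of points on the circle is then a valid schedule. We use the golden-ratio rotation, a classical scheduling device in rank one~\cite{IR,KST}. The proof in~\cite{HT} runs a process until it becomes periodic and gives no polynomial time bound. We supply an algorithm, which to our knowledge is new.

\begin{thm}\label{thm:arcs}
Let $M$ be a matroid with rank function $r$, let $D\ge2$, and let $\omega\colon E\to\{0,\dots,D-1\}$ satisfy $\omega(X)\le D\,r(X)$ for all $X\subseteq E$. In time polynomial in $n$ and $D$, one can assign to each $e\in E$ an arc of $\omega(e)$ consecutive points of $\Z_D$ such that, for every point, the elements whose arcs contain it form an independent set.
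\end{thm}

For Theorem~\ref{thm:slow}, each bamboo is to be cut once in each of a sequence of short, almost equally spaced windows. The difficulty is to choose the offsets of these sequences without overloading any set of small rank. We choose them by linear programming, one scale of growth rates at a time. The bamboos left fractional at a vertex are sparse in the matroid, so we can afford to cut them more often than necessary. Table~\ref{tab:results} compares the resulting bounds with earlier work.

\begin{table}[t]
\centering\small
\begin{tabular}{lccc}
\toprule
&existence~\cite{MMNS}&polynomial time~\cite{AMP}&this paper\\
\midrule
$\bar h$&$<2$&$2+\varepsilon$&$<1.9$\\
$h$ (see Section~\ref{sec:conventions})&$<2+\gm$&$2+\varepsilon+\gm$&$<2$ and $\le\max\{2\gm,1.92\}$\\
$h$ as $\gm\to0$&$2+o(1)$&$2+\varepsilon+o(1)$&$1+o(1)$\\
CPS density&$1/2$ (as stated)&--&$5-2\sqrt5$\\
\bottomrule
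\end{tabular}
\caption{Guarantees for general matroids. All our height bounds are attained in polynomial time.}
\label{tab:results}
\end{table}

\subsection{Further Related Work}

In rank one, Kawamura~\cite{Kaw} proved that the pinwheel density threshold is $5/6$. G\k{a}sieniec et al.~\cite{Gas} achieved height $1+O(\sqrt{\gm})$, and Theorem~\ref{thm:slow} is a matroid analogue of their result with a weaker exponent. For special matroids, \cite{MMNS} gives polynomial-time algorithms of height $2$ (uniform and partition matroids) and $4$ (graphic and laminar matroids).

Golden-ratio schedules go back to Itai and Rosberg~\cite{IR}, and their return times were studied further by Kempe, Schulman, and Tamuz~\cite{KST}. The constant $1+2/\sqrt5$ in our analysis is the classical constant for the largest gap of this rotation~\cite{GL}. For very small frequencies in rank one, \cite{KST} also combines evenly spaced targets, random offsets, and Hall's theorem. Section~\ref{sec:slow} follows that outline, but chooses the offsets differently, because random offsets require the rates to shrink with $n$. Its rounding step is in the spirit of the iterative refinement of Linhares, Olver, Swamy, and Zenklusen~\cite{LOSZ}, and its last step is a matroid intersection over element--day pairs, as in~\cite{MMNS}.

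Both \cite{MMNS} and \cite{AMP} also consider \emph{discrepancy}, the largest deviation of the number of cuts of $e$ by day $t$ from $tg(e)$. Discrepancy below $1$ is always achievable~\cite{MMNS}, and $33$ is achievable in polynomial time~\cite{AMP}. We make no claim about discrepancy.

\subsection{Overview}

Section~\ref{sec:prelim} fixes notation and states the consequences for approximation and for CPS. Theorems~\ref{thm:main} and~\ref{thm:arcs} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:slow} in Section~\ref{sec:slow}. Section~\ref{sec:open} lists open problems. Statements marked $\star$ are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\dots\}$ and $v(X)=\sum_{e\in X}v(e)$ for a vector $v$.

\paragraph{Matroids.}
The rank function and closure operator of $M$ are $r$ and $\cl$. By a theorem of Edmonds~\cite{Edm}, the convex hull of the incidence vectors of the independent sets is
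\[
P(M)=\{v\ge0\mid v(X)\le r(X)\text{ for all }X\subseteq E\}.
\]
The contraction $M/Z$ has ground set $E\setminus Z$ and rank function $X\mapsto r(X\cup Z)-r(Z)$. If $I$ is independent and $e\in\cl(I)\setminus I$, then $I+e$ contains a unique circuit. An element $f\in I$ lies on it if and only if $e\notin\cl(I-f)$.

Rado's theorem~\cite{Rado} says that a finite family of sets has an independent system of distinct representatives if and only if, for every $q$, the union of any $q$ of them has rank at least $q$. For disjoint sets, matroid intersection finds the representatives in polynomial time.

\paragraph{Schedules.}
An instance consists of $M$ and a rational $g\in P(M)$. We delete elements of rate $0$, so $r(X)\ge1$ for every nonempty $X$. A \emph{valid schedule} is an infinite sequence $\pi(1),\pi(2),\dots$ of independent sets. The \emph{gap} $\gamma^\pi(e)$ is the least $a$ such that $e$ is cut in every $a$ consecutive days. Then
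\[
h^\pi(e)=\gamma^\pi(e)g(e),\qquad h(\pi)=\max_e h^\pi(e),\qquad \bar h(\pi)=\max_e\,(\gamma^\pi(e)-1)g(e).
\]

\paragraph{Algorithms.}
All algorithms are deterministic, access $M$ through an independence oracle, and output one full period of the schedule. Polynomial time means polynomial in $n$ and the encoding length of $g$. We use two results from~\cite{GLS}. A submodular function can be minimized in polynomial time. A vertex of a nonempty rational polytope can be found in polynomial time, given a separation oracle and a polynomial bound on the encoding length of each defining inequality.

\paragraph{Fibonacci Numbers.}
Let $F_0=0$, $F_1=1$, and $F_{j+1}=F_j+F_{j-1}$. Put $\varphi=(1+\sqrt5)/2$ and $\kappa=\varphi^3/\sqrt5=1+2/\sqrt5=1.8944\ldots$. For $j\ge0$, Binet's formula gives
\begin{equation}\label{eq:binet}
F_j=\frac{\varphi^j-(-\varphi)^{-j}}{\sqrt5},\qquad\text{and hence}\qquad\Bigl|F_j-\frac{\varphi^j}{\sqrt5}\Bigr|<\frac12 .
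\end{equation}

\subsection{Heights Before and After the Cut}\label{sec:conventions}

The height in~\cite{AMP} is $\bar h$ by definition. In~\cite{MMNS}, height is defined as $h$, and the main theorem is deduced from the existence of a schedule of discrepancy below $1$. That deduction counts the uncut days between two cuts, which is $\gamma^\pi(e)-1$. It therefore yields $\bar h<2$ and $h<2+\gm$.

Discrepancy below $1$ does not imply $h\le2$. In rank one, take elements $a,b,c$ of rates $\frac45,\frac1{10},\frac1{10}$. Repeating the word $aaaabcaaaa$ gives discrepancy $\frac45$ but $h=\frac{12}5$. Theorem~\ref{thm:main} shows in particular that the main theorem of~\cite{MMNS} does hold for $h$, as stated there.

\subsection{Approximating the Optimal Height}

Although the worst-case height approaches $2$, the bound for individual elements in Theorem~\ref{thm:main} gives a better approximation ratio.

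\begin{corollary}[$\star$]\label{cor:approx}
There is a polynomial-time $1.92$-approximation algorithm for minimizing $h(\pi)$ on matroids.
\end{corollary}

\subsection{Density Bounds for Pinwheel Scheduling}

A CPS instance is \emph{schedulable} if some valid schedule has $\gamma^\pi(e)\le a(e)$ for all $e$. Its \emph{density} is the least $\rho$ with $(1/a(e))_{e\in E}\in\rho P(M)$. Density at most $1$ is necessary for schedulability, and the sufficient bound stated in~\cite{MMNS} is $1/2$.

\begin{corollary}[$\star$]\label{cor:pinwheel}
A CPS instance on a matroid with smallest period $a_{\min}$ is schedulable if its density is at most
$\max\{5-2\sqrt5,\ 1-27\,a_{\min}^{-1/3}\}$.
\end{corollary}

\section{Computation of Schedules of Height Below 2}\label{sec:main}

We derive Theorem~\ref{thm:main} from a statement about gaps that are Fibonacci numbers.

\begin{lemma}\label{lem:fib}
Let $0<\delta<1$ be rational, and let $k\colon E\to\N$ satisfy
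\[
\sum_{e\in X}\varphi^{-k(e)}\le(1-\delta)\,r(X)\qquad\text{for all }X\subseteq E.
\]
Then there is a valid schedule $\pi$ of period at most $2n/\delta$ with $\gamma^\pi(e)\le F_{k(e)+2}$ for all $e$. It can be computed in time polynomial in the input size and $1/\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z=\{e\mid g(e)=1\}$. Since $|Z|=g(Z)\le r(Z)$, the set $Z$ is independent. For $X\subseteq E\setminus Z$, we have $g(X)\le r(X\cup Z)-r(Z)$. We may thus cut $Z$ every day and continue with $M/Z$. So assume that $\gm<1$.

Set $\delta=1/400$, and let $k(e)$ be the least integer $k$ with $\varphi^{-k}\le(1-\delta)g(e)$. Then $k(e)\ge1$, and $k(e)$ can be computed in polynomial time by exact arithmetic in $\mathbb Q(\sqrt5)$. Let $\pi$ be the schedule of Lemma~\ref{lem:fib}, whose period is at most $800n$.

Fix $e$ and write $k=k(e)$. By minimality, $g(e)<\varphi^{1-k}/(1-\delta)$. By~\eqref{eq:binet},
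\[
(\gamma^\pi(e)-1)g(e)<\frac{\varphi^{k+2}}{\sqrt5}\cdot\frac{\varphi^{1-k}}{1-\delta}=\frac{\kappa}{1-\delta}<1.9 .
\]
If $k=1$, then $h^\pi(e)\le F_3\,g(e)=2g(e)<2$. Over $k\ge2$, the quantity
\[
F_{k+2}\,\varphi^{1-k}=\kappa\bigl(1-(-1)^k\varphi^{-2k-4}\bigr)
\]
is largest at $k=3$, where it equals $5/\varphi^2<1.91$. So for $k\ge2$ we get $h^\pi(e)<1.91/(1-\delta)<1.92$.
\end{proof}

The next subsection proves Lemma~\ref{lem:fib} from Theorem~\ref{thm:arcs}, and the one after it proves Theorem~\ref{thm:arcs}.

\subsection{The Golden Rotation and Proof of Lemma~\ref{lem:fib}}

The following is a finite form of a well-known property of the golden rotation (cf.~\cite{IR,KST}).

\begin{lemma}\label{lem:rotation}
Let $1\le k\le N-2$. As $t$ ranges over any $F_{k+2}$ consecutive integers, the residues $tF_{N-1}\bmod F_N$ meet every arc of $F_{N-k}$ consecutive points of $\Z_{F_N}$.
\end{lemma}

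\begin{proof}
For $0\le j\le N$, we have $F_jF_{N-1}\equiv(-1)^{j+1}F_{N-j}\pmod{F_N}$. Indeed, this holds for $j=0,1$, and both sides satisfy the Fibonacci recurrence in $j$.

After translating the arc, we may assume that the range is $\{0,\dots,F_{k+2}-1\}$. Map this range to itself by $\tau(t)=t+F_k$ if $t<F_{k+1}$, and $\tau(t)=t-F_{k+1}$ otherwise. Replacing $t$ by $\tau(t)$ changes the residue by $(-1)^{k+1}F_{N-k}$ or by $(-1)^{k+1}F_{N-k-1}$. Iterating $\tau$ therefore walks around the circle forever in one direction, with steps of length between $1$ and $F_{N-k}$. Such a walk cannot jump over the arc.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fib}]
Let $N\ge3$ be least with $D:=F_N\ge n/\delta$. Then $D\le2n/\delta$. Put $k'(e)=\min\{k(e),N-2\}$ and $\omega(e)=F_{N-k'(e)}\le D-1$. We have $\omega(e)\le\varphi^{-k(e)}D+1$: this follows from~\eqref{eq:binet} if $k'(e)=k(e)$, and otherwise $\omega(e)=1$. Hence every nonempty $X$ satisfies
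\[
\omega(X)\le(1-\delta)D\,r(X)+n\le D\,r(X).
\]
Compute arcs by Theorem~\ref{thm:arcs}. On day $t$, cut the elements whose arcs contain $tF_{N-1}\bmod D$. This schedule is valid and has period $D$. By Lemma~\ref{lem:rotation}, the gap of $e$ is at most $F_{k'(e)+2}\le F_{k(e)+2}$.
\end{proof}

\subsection{Construction of the Arcs and Proof of Theorem~\ref{thm:arcs}}

A \emph{placement} gives each element a length $\ell(e)\in\{0,\dots,\omega(e)\}$ and a start $s(e)\in\Z_D$. The arc of $e$ is $\{s(e),\dots,s(e)+\ell(e)-1\}$, which is empty if $\ell(e)=0$. Let $z(e)=s(e)+\ell(e)$. As $\ell(e)<D$, the point $z(e)$ is not on the arc. Let $E_x$ be the set of elements whose arcs contain $x$. The placement is \emph{valid} if every $E_x$ is independent. To \emph{shift} $e$ is to increase $s(e)$ by one.

We begin with empty arcs and lengthen them one point at a time. Consider a valid placement and an element $e_0$ with $\ell(e_0)<\omega(e_0)$. Call $e$ \emph{free} if $e\notin\cl(E_{z(e)})$. If $e$ is not free, let $C(e)$ be the circuit in $E_{z(e)}+e$, and draw an edge $e\to f$ for every $f\in C(e)-e$ with $s(f)=z(e)$. Let $S$ be the set of elements that have a directed path, possibly of length zero, to a free element. Let $U=E\setminus S$.

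\begin{algorithm}[h]
\caption{Lengthening the arc of $e_0$}\label{alg:extend}
\begin{algorithmic}[1]
\While{$e_0\in U$}
\State Shift all elements of $U$ simultaneously, and recompute the digraph, $S$, and $U$.
\EndWhile
\State Find a shortest path $e_0\to e_1\to\dots\to e_q$ from $e_0$ to the set of free elements.
\State Increase $\ell(e_0)$ by one and shift $e_1,\dots,e_q$.
\end{algorithmic}
\end{algorithm}

We show that the loop of Algorithm~\ref{alg:extend} preserves validity, that it ends quickly, and that the last step preserves validity. Write
\[
R_x=\{f\in E_x\cap S\mid s(f)=x\},\qquad B_x=E_x\setminus R_x .
\]
No element of $U$ is free, and no edge leads from $U$ to $S$. Therefore
\begin{equation}\label{eq:spanned}
e\in\cl(B_{z(e)})\qquad\text{for all }e\in U.
\end{equation}

\begin{lemma}\label{lem:shift}
Shifting $U$ replaces each $E_x$ by an independent set $R_x\cup B'_x$, where $B'_x$ is disjoint from $R_x$ and $\cl(B'_x)=\cl(B_x)$. No element leaves $S$.
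\end{lemma}

\begin{proof}
Among the elements of $U$ with nonempty arcs, let $U^+_x$ consist of those with $z(e)=x$, and $U^-_x$ of those with $s(e)=x$. Let $K_x=\{e\in E_x\mid s(e)\ne x\}$. Then $B_x=K_x\cup U^-_x$, and the shift replaces it by $B'_x=K_x\cup U^+_x$. Both unions are disjoint, and neither meets $R_x$.

The set $B'_x$ is contained in the old set $E_{x-1}$, so it is independent. By~\eqref{eq:spanned}, it lies in $\cl(B_x)$. Hence $|U^+_x|\le|U^-_x|$. Summed over $x$, both sides count the elements of $U$ with nonempty arcs, so equality holds for every $x$. Thus $B'_x$ and $B_x$ have the same size and closure. The same is then true of $R_x\cup B'_x$ and $E_x$, which proves independence.

We have also shown that $\cl(E_x)$ is unchanged, and that $\cl(E_x-f)$ is unchanged for every $f\in R_x$. Elements of $S$ do not move, so free elements stay free. For $e,f\in S$, an edge $e\to f$ means that $f\in R_x$ and $e\in\cl(E_x)\setminus\cl(E_x-f)$, where $x=z(e)$. All such edges therefore survive, and so does every path to a free element.
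\end{proof}

The next proof adapts an argument of van den Heuvel and Thomass\'e~\cite[Section~2, Claims~3--5]{HT}. The monotonicity of $S$ is what turns it into a polynomial bound.

\begin{lemma}\label{lem:terminate}
The loop of Algorithm~\ref{alg:extend} runs at most $nD$ times.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shift}, the set $U$ can only shrink. It suffices to rule out $D$ consecutive iterations that start with the same set $U\ni e_0$. During such iterations, $R_x$ and $\cl(B_x)$ are constant for each $x$, while $z(e)$ takes every value in $\Z_D$ for each $e\in U$. So~\eqref{eq:spanned} gives
\begin{equation}\label{eq:everywhere}
U\subseteq\cl(B_x)\qquad\text{for all }x\in\Z_D .
\end{equation}

Fix one of these placements. We claim that each $E_x\cap S$ is independent in $M/U$. Otherwise it contains a circuit $C$ of $M/U$. Walk backwards from $x$ to the first point $y$, possibly $x$ itself, at which the arc of some $f\in C$ starts. Then $C\subseteq E_y$ and $f\in R_y$. By~\eqref{eq:everywhere},
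\[
f\in\cl\bigl(U\cup(C-f)\bigr)\subseteq\cl(E_y-f),
\]
contrary to the independence of $E_y$. This proves the claim.

The claim and~\eqref{eq:everywhere} give $|E_x|=r(E_x\cup U)=r(U)+|E_x\cap S|$, that is, $|E_x\cap U|=r(U)$. Summing over $x$ yields $\ell(U)=D\,r(U)$. But $e_0\in U$ implies $\ell(U)<\omega(U)\le D\,r(U)$, a contradiction.
\end{proof}

The last step is the usual shortest-path exchange from matroid partitioning.

\begin{lemma}\label{lem:augment}
The last step of Algorithm~\ref{alg:extend} yields a valid placement.
\end{lemma}

\begin{proof}
Fix $x$ and let $I=\{i\mid z(e_i)=x\}$. The step adds to $E_x$ the elements $e_i$ with $i\in I$, and removes the elements $e_{i+1}$ with $i\in I$ and $i<q$. Suppose the result contains a circuit $C$. As $E_x$ is independent, there is a largest $i\in I$ with $e_i\in C$.

Since the path is shortest, no $e_j$ with $j<i$ is free. Hence $C-e_i\subseteq\cl(E_x)$, so $e_i$ is not free and $i<q$. For $j\in I$ with $j<i$, we have $e_{i+1}\notin C(e_j)$, as otherwise $e_j\to e_{i+1}$ would shorten the path. It follows that $C-e_i\subseteq\cl(E_x-e_{i+1})$, and so $e_i\in\cl(E_x-e_{i+1})$. This contradicts $e_{i+1}\in C(e_i)$.
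\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arcs}]
Start with $\ell=0$ and apply Algorithm~\ref{alg:extend} until $\ell=\omega$. By Lemmas~\ref{lem:shift} and~\ref{lem:augment}, the placement stays valid. There are $\omega(E)\le nD$ applications. By Lemma~\ref{lem:terminate}, each builds $O(nD)$ digraphs, at a cost of $O(n^2)$ oracle calls per digraph. In total, we use $O(n^4D^2)$ calls and polynomially many other operations.
\end{proof}

\section{Schedules of Height Close to 1 for Slow Bamboos}\label{sec:slow}

We now prove Theorem~\ref{thm:slow}. If $\gm\ge27^{-3}$, it follows from Theorem~\ref{thm:main}. If $\gm\le1/n$, cutting the elements one at a time in cyclic order gives height at most $1$. In the remaining case, let $m$ be the largest multiple of $4$ with $\gm\le m^{-3}$. Then $24\le m<n^{1/3}$. We aim for height $(m+5)/(m-9)$.

We first make some room and bound the rates away from zero. Put
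\[
p(e)=\Bigl(1-\frac9m\Bigr)g(e)+\frac1{nm^4},\qquad \beta=1-\frac8m .
\]
Then $1/(nm^4)\le p(e)\le m^{-3}$, and $p(X)\le\beta\,r(X)$ for all $X\subseteq E$.

The \emph{level} of $e$ is the integer $k$ with $1/m\le2^kp(e)<2/m$. It satisfies $m^2\le2^k<2nm^3$. Let $K$ be the largest level and let $T_k=m^22^k$, so that $T_K<2nm^5$. In this section, days are numbered from $0$. The \emph{$k$-windows} are the intervals
\[
W_{k,j}=\{j2^k,\dots,(j+1)2^k-1\},\qquad j=0,1,\dots.
\]
For $e$ of level $k$, define
\[
c_e=\lfloor T_k\,p(e)\rfloor\in[m,2m),\qquad A_e=\bigl\{\lfloor im^2/c_e\rfloor\bigm|0\le i<c_e\bigr\}\subseteq\Z_{m^2}.
\]
The set $A_e$ has $c_e$ elements, and cyclically consecutive ones differ by less than $m^2/c_e+1$.

A \emph{job} of $e$ is a set $\{e\}\times W$, where $W$ is a nonempty interval of days. It asks for a cut of $e$ during $W$. Each element $e$, of level $k$ say, will be treated in one of two ways.
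\begin{itemize}
\item It receives an \emph{offset} $\theta\in\Z_{m^2}$. Its \emph{regular jobs} are then the sets $\{e\}\times W_{k,j}$ with $(j-\theta)\bmod m^2\in A_e$. They repeat with period $T_k$.
\item It is put in the \emph{leftover set} $L_k$. We then split time into consecutive intervals of length $u_k=m2^k/4$, and each interval $W$ gives a \emph{leftover job} $\{e\}\times W$.
\end{itemize}
For a finite set $X$ of element--day pairs, let $X_t=\{e\mid(e,t)\in X\}$ and $\hat r(X)=\sum_t r(X_t)$. This is the rank function of a direct sum of copies of $M$, one for each day. Let $G_k=E\times\{0,\dots,T_k-1\}$.

\begin{lemma}\label{lem:offsets}
In polynomial time, one can choose leftover sets $L_k$ and offsets for all other elements so that
\begin{enumerate}
\item[(i)] every $X\subseteq G_K$ contains at most $\beta\,\hat r(X)$ regular jobs, and
\item[(ii)] $|Y|\le m^2\,r(Y)$ for every $k$ and every $Y\subseteq L_k$.
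\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Apply Lemma~\ref{lem:offsets}. By (ii), the number of leftover jobs contained in a set $X\subseteq G_K$ is at most
\[
\sum_k\sum_t\frac{|X_t\cap L_k|}{u_k}\le\hat r(X)\sum_{k\colon 2^k\ge m^2}\frac{4m}{2^k}\le\frac8m\,\hat r(X).
\]
Together with (i), this shows that $X$ contains at most $\hat r(X)$ regular or leftover jobs. Taking $X$ to be a union of such jobs gives Rado's condition. The jobs are pairwise disjoint, so matroid intersection selects one pair from each job in $G_K$, with an independent set of elements selected on each day. Let $\pi$ repeat these $T_K$ days forever. As $T_k$ and $u_k$ divide $T_K$ for every level $k$, the schedule serves all regular and leftover jobs.

If $e$ has level $k$ and an offset, its consecutive cuts are less than $(m^2/c_e+2)2^k$ days apart. Hence
\[
\gamma^\pi(e)\,p(e)<\frac{T_k\,p(e)}{c_e}+2\cdot2^kp(e)<1+\frac1m+\frac4m .
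\]
If $e\in L_k$, then $\gamma^\pi(e)\,p(e)<2u_k\,p(e)<1$. Since $g(e)\le p(e)/(1-9/m)$, we obtain $h(\pi)\le(m+5)/(m-9)$. Finally, $y=\gm^{-1/3}$ satisfies $y>27$ and $m>y-4$, so
\[
h(\pi)\le1+\frac{14}{m-9}<1+\frac{14}{y-13}<1+\frac{27}{y}.\qedhere
\]
\end{proof}

\subsection{Choice of the Offsets and Proof of Lemma~\ref{lem:offsets}}

A \emph{demand} on $G_k$ assigns a weight $d(J)\ge0$ to each job $J\subseteq G_k$. Weights that we do not specify are zero. Write $d[X]=\sum_{J\subseteq X}d(J)$, and call $d$ \emph{feasible} if $d[X]\le\beta\,\hat r(X)$ for all $X\subseteq G_k$. The indicator of $J\subseteq X$ is a supermodular function of $X$. So the slack $\beta\,\hat r(X)-d[X]$ is submodular.

We treat the levels in increasing order. Once the levels up to $k$ have been treated, define the demand $d_k$ on $G_k$ as follows. Every regular job of an element of level at most $k$ has weight $1$. For every element $e$ of level greater than $k$, each job $\{e\}\times W_{k,j}$ has weight $2^kp(e)$. We maintain the invariant that $d_k$ is feasible. All levels are positive, so $d_0[X]=\sum_tp(X_t)\le\beta\,\hat r(X)$, and the invariant holds for $k=0$.

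Now let $k\ge1$ and suppose that $d_{k-1}$ is feasible. Introduce variables $x_{e,\theta}\ge0$ for the elements $e$ of level $k$ and $\theta\in\Z_{m^2}$, with $\sum_\theta x_{e,\theta}=1$ for each $e$. Define a demand $d^x$ on $G_k$ by using the weights prescribed for $d_k$ on all levels other than $k$, and by setting
\[
d^x\bigl(\{e\}\times W_{k,j}\bigr)=\sum_{\theta\colon j-\theta\in A_e}x_{e,\theta}\qquad\text{for $e$ of level $k$ and }0\le j<m^2 .
\]
Let $Q_k$ be the polytope of all $x$ for which $d^x$ is feasible. If there is no element of level $k$, then $x$ is the empty vector.

\begin{lemma}\label{lem:nonempty}
The polytope $Q_k$ is nonempty.
\end{lemma}

\begin{proof}
Take $x_{e,\theta}=1/m^2$ throughout. For $e$ of level $k$, each job $\{e\}\times W_{k,j}$ then has weight $c_e/m^2\le2^kp(e)$. Given $X\subseteq G_k$, let $X'$ be its part in the first $T_{k-1}$ days. Let $X''$ be the rest, translated back by $T_{k-1}$ days.

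A regular job of level less than $k$ lies in one half of $G_k$, and these jobs repeat with period $T_{k-1}$. For $e$ of level at least $k$, the job $\{e\}\times W_{k,j}$ has weight at most $2^kp(e)$. It splits into two jobs on $(k-1)$-windows, each of which has weight $2^{k-1}p(e)$ in $d_{k-1}$, after translation if necessary. Therefore
\[
d^x[X]\le d_{k-1}[X']+d_{k-1}[X'']\le\beta\,\hat r(X')+\beta\,\hat r(X'')=\beta\,\hat r(X).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:vertex}
Let $x$ be a vertex of $Q_k$, and let $Y$ be a set of elements $e$ of level $k$ for which $(x_{e,\theta})_\theta$ is not integral. Then $|Y|\le m^2\,r(Y)$.
\end{lemma}

\begin{proof}
Call $X\subseteq G_k$ \emph{tight} if $d^x[X]=\beta\,\hat r(X)$, and call a job \emph{positive} if its weight in $d^x$ is positive. The empty set is tight. The slack is nonnegative and submodular, so the union and intersection of two tight sets $X,X'$ are tight. Moreover, the submodular inequality for $X,X'$ holds with equality for every summand of the slack. For the summand of a positive job $J$, this gives
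\begin{equation}\label{eq:union}
J\subseteq X\cup X'\quad\Longrightarrow\quad J\subseteq X\ \text{ or }\ J\subseteq X'.
\end{equation}

Consider the positive jobs $J=\{e\}\times W_{k,j}$ with $e\in Y$ that lie in some tight set. Let $X(J)$ be the smallest tight set containing $J$. Put two of these jobs in the same \emph{group} if they have the same window and the same set $X(J)$. A tight set contains either all jobs of a group or none of them.

We claim that each window $W$ has at most $r(Y)$ groups. Choose one job $J_i=\{e_i\}\times W$ from each of its groups, for $i=1,\dots,q$, numbered so that $|X(J_i)|$ is nondecreasing. Fix $i$ and consider the tight set $X=\bigcup_{b<i}X(J_b)$. It does not contain $J_i$. Otherwise~\eqref{eq:union} would give $J_i\subseteq X(J_b)$ for some $b<i$, hence $X(J_i)\subseteq X(J_b)$, and the numbering would force these two sets to be equal.

If $e_i\in\cl(\{e_1,\dots,e_{i-1}\})$, then $\hat r(X\cup J_i)=\hat r(X)$, because $X_t$ contains $e_1,\dots,e_{i-1}$ for every $t\in W$. But $d^x[X\cup J_i]\ge d^x[X]+d^x(J_i)>\beta\,\hat r(X)$, contrary to feasibility. So $e_1,\dots,e_q$ are independent, which proves the claim.

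There are $m^2$ windows, and hence at most $m^2r(Y)$ groups. For each $e\in Y$, choose two offsets $\theta$ with $x_{e,\theta}>0$, and consider moving an amount $\xi_e\in\mathbb R$ from the first to the second. This changes only the weights of positive jobs of elements of $Y$. Keeping the total weight of every group fixed imposes at most $m^2r(Y)$ homogeneous linear equations on $\xi\in\mathbb R^Y$. If $|Y|>m^2r(Y)$, they have a nonzero solution. The resulting perturbation preserves every tight constraint, so a small multiple of either sign keeps $x$ in $Q_k$. This is impossible at a vertex.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:offsets}]
For $k=1,\dots,K$, compute a vertex $x$ of $Q_k$, which exists by Lemma~\ref{lem:nonempty}. Separation over $Q_k$ amounts to minimizing the submodular slack on the polynomially sized set $G_k$, and every constraint has polynomial encoding length. So this takes polynomial time. Give an element $e$ of level $k$ the offset $\theta$ if $x_{e,\theta}=1$, and put all other elements of level $k$ in $L_k$.

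Lemma~\ref{lem:vertex} gives (ii). The demand $d_k$ arises from $d^x$ by setting the weights of the jobs of elements of $L_k$ to zero, so it is feasible and the invariant is maintained. Feasibility of $d_K$ is statement (i).
\end{proof}

\section{Open Problems}\label{sec:open}

Our schedules may cut an element far more or less often than a bounded-discrepancy schedule would. The stronger variant of the question in~\cite{MMNS} therefore remains open.

\begin{problem}
Can discrepancy below $1$ be attained in polynomial time on every matroid?
\end{problem}

By Corollary~\ref{cor:pinwheel} and the rank-one case, the density threshold for matroids lies between $5-2\sqrt5$ and $5/6$.

\begin{problem}
Do general matroids behave like those of rank one? That is, is the density threshold $5/6$, and is height $1+O(\sqrt{\gm})$ always achievable?
\end{problem}

\appendix

\section{Proofs for Section~\ref{sec:prelim}}

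\begin{proof}[Proof of Corollary~\ref{cor:approx}]
Let $H$ be the optimal height, which is attained because every finite height is an integer multiple of some $g(e)$. Let $Z=\{e\mid2g(e)>H\}$. An optimal schedule cuts all of $Z$ every day, so $Z$ is independent. If $Z=E$, cutting everything every day is optimal.

Otherwise, the remaining cuts of an optimal schedule are independent in $M/Z$, and they serve each $e\notin Z$ with frequency at least $g(e)/H$. Hence
\[
\lambda:=\max_{\emptyset\ne X\subseteq E\setminus Z}\frac{g(X)}{r_{M/Z}(X)}\le H .
\]
The value $\lambda$ is computable in polynomial time by linear programming over $P(M/Z)$. Apply Theorem~\ref{thm:main} to $M/Z$ with rates $g/\lambda$, and add $Z$ to every cut. An element of $Z$ has height $g(e)\le H$. Any other element has height at most $\max\{2g(e),1.92\lambda\}\le1.92H$.

The set $Z$ is one of the $n+1$ prefixes of $E$ sorted by nonincreasing rate. We try every independent prefix whose contraction has no loops, and return the best schedule found.
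\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pinwheel}]
Let $\rho$ be the density. First suppose that $\rho\le5-2\sqrt5=1/\kappa$. Then $a(e)\ge2$ for all $e$, so we can choose $k(e)\ge1$ with $F_{k(e)+2}\le a(e)<F_{k(e)+3}$. By~\eqref{eq:binet},
\[
a(e)\le F_{k(e)+3}-1<\kappa\,\varphi^{k(e)}.
\]
So there is a rational $\delta\in(0,1)$ with $\varphi^{-k(e)}\le(1-\delta)\kappa/a(e)$ for all $e$. Since $(\kappa/a(e))_e\in P(M)$, Lemma~\ref{lem:fib} gives a schedule with $\gamma^\pi(e)\le F_{k(e)+2}\le a(e)$.

Now suppose that $\rho\le1-27a_{\min}^{-1/3}$. The rates $g(e)=1/(\rho\,a(e))$ lie in $P(M)$. The schedule of Theorem~\ref{thm:slow} satisfies
\[
\frac{\gamma^\pi(e)}{a(e)}=\rho\,h^\pi(e)\le\rho+27\rho^{2/3}a_{\min}^{-1/3}\le1
\]
for every $e$, as required.
\end{proof}

\end{document}
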